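\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Strichartz estimates on Damek--Ricci spaces]
{A short proof of the Strichartz estimates for the wave equation
on Damek--Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\const}{\operatorname{const.}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\begin{abstract}
We give a short proof of the dispersive and Strichartz estimates
of Anker, Pierfelice and Vallarino for the shifted wave equation
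on Damek--Ricci spaces, endpoints included.
Near the light cone and beyond it, the high frequency kernels are
controlled by their energy, through the radial Sobolev inequality.
The application to the nonlinear wave equation is recovered
with explicit exponents.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to derive the Strichartz estimates for the wave equation
on Damek--Ricci spaces without any asymptotic analysis of the wave kernel.

On $\R^n$, such estimates follow from the decay of frequency localized waves
by a $TT^*$ argument \cite{GV,KT}.
Here we are concerned with the \textit{shifted\/} wave equation
\begin{equation}\label{wave}
\begin{cases}
\;\partial_t^2u(t,x)-(\Delta_S+Q^2/4)\,u(t,x)=F(t,x)\,,\\
\;u(0,x)=f(x)\,,\\
\;\partial_t|_{t=0}\,u(t,x)=g(x)\,,
\end{cases}
\end{equation}
on a \textit{Damek--Ricci space\/} $S$ of dimension $n\ge4$,
where $Q^2/4$ is the bottom of the $L^2$ spectrum of $-\Delta_S$.
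After the work of Tataru \cite{Ta} on real hyperbolic spaces,
Anker, Pierfelice and Vallarino proved Strichartz estimates for \eqref{wave}
for a whole triangle of exponents,
first on these spaces \cite{APV1} and then on $S$ \cite[Theorem 6.2]{APV2}.
The bulk of \cite{APV2} is a pointwise study of an analytic family of kernels.
It involves the Harish--Chandra expansion,
symbol estimates for its coefficients,
the inverse Abel transform in both parities,
and a separate treatment of a logarithmic singularity on the light cone.

Several other approaches are available in related settings.
On real hyperbolic spaces, Tataru's estimates were reproved by means of
Bessel potentials, in \cite{SSW} for $n=3$ and in \cite{WZ} for all $n$.
Anker and Zhang \cite{AZ} handled the nonshifted equation on symmetric spaces
with the Hadamard parametrix.
Sire, Sogge, Wang and Zhang \cite{SSWZ} localized in frequency
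on asymptotically hyperbolic manifolds;
they rely on a microlocal description of the spectral measure
and lose an arbitrarily small amount of regularity.
On $S$ itself, M\"uller and Vallarino \cite{MV} obtained
precise pointwise bounds for spectrally localized wave kernels.

Our observation is that no such description is needed.
The wave kernel $\kappa$ at frequency $\Lambda$ is a radial function,
and Plancherel's formula gives
$\|\kappa\|_{L^2}\|\nabla\kappa\|_{L^2}\lesssim\Lambda^{n+1}$ at all times.
The radial lemma of Strauss \cite{Str} turns this into
\begin{equation*}
|\kappa(r)|\lesssim\Lambda^{\frac{n+1}2}\,V(r)^{-\frac12}\,,
\end{equation*}
where $V$ is the volume density.
For $r\ge|t|/2$, this is already the dispersive estimate,
with the sharp number of derivatives.
For $r\le|t|/2$, we integrate by parts in the integral formula
for spherical functions, as in \cite{APV1,APV2}.
The idea of deducing dispersion from energy bounds and a Sobolev inequality
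goes back to Klainerman \cite{Kl}.
The frequencies are summed without loss by Stein's square function
for the heat semigroup \cite{St},
whose use in negative curvature is familiar (see e.g.\ \cite{IPS}).
This general theorem is the price paid for dropping the analytic family.

Sections \ref{Notation} and \ref{Sobolev} contain background material.
The kernel bounds are proved in Section \ref{Kernel}
and the dispersive estimates in Section \ref{Dispersive}.
In Section \ref{Strichartz} we obtain the main result, Theorem \ref{Main},
in the full range of \cite{APV2},
from the abstract theorem of Keel and Tao.
In Section \ref{GWP} we recover the global well--posedness result
of \cite{APV2} for all the regularities that its proof covers,
and we show that some upper bound on the regularity,
omitted in the original statement, is necessary.
No result of \cite{APV1,APV2} is used.

\section{Damek--Ricci spaces}\label{Notation}

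The facts recalled in this section can be found in \cite{ADY,DR}.
Let $N$ be an $H$--type group with Lie algebra
$\mathfrak v\oplus\mathfrak z$, where $\mathfrak z$ is the center.
Set $m=\dim\mathfrak v\ge2$, $k=\dim\mathfrak z\ge1$,
$Q=\frac m2+k$ and $n=m+k+1$.
The space $S$ is the group $\mathfrak v\times\mathfrak z\times\R^+$
with product
\begin{equation*}\textstyle
(X,Z,a)(X',Z',a')=\bigl(X+a^{\frac12}X',\,
Z+aZ'+\frac12a^{\frac12}[X,X'],\,aa'\bigr)
\end{equation*}
and with its standard left invariant metric.
We write $\mu$ for the Riemannian measure
and $r$ for the distance to the identity.
On radial functions, $d\mu=\const V(r)\,dr$, where
$V(r)=2^{m+k}\sinh^{m+k}\frac r2\,\cosh^k\frac r2$.
This density is increasing and, for each fixed $\alpha\ge\frac{n-1}2$,
\begin{equation}\label{volume}
r^{2\alpha}\lesssim V(r)\lesssim e^{Qr}\qquad\forall\,r>0\,.
\end{equation}

The spherical function $\varphi_\lambda(r)$ is the mean value of
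$a^{Q/2-i\lambda}$ over the sphere of radius $r$,
on which $|\log a|\le r$.
Thus there is a positive measure $\nu_r$ on $[-r,r]$ such that
\begin{equation}\label{phi}
\varphi_\lambda(r)=\int_{[-r,r]}d\nu_r(s)\,e^{-i\lambda s}\,.
\end{equation}
Its total mass is $\varphi_0(r)\lesssim(1+r)\,e^{-\frac Q2r}$.

Let $D=(-\Delta_S-Q^2/4)^{1/2}$.
If $M\in L^1\cap L^2(\R^+,|\bc(\lambda)|^{-2}d\lambda)$,
then $M(D)f(x)=f*\kappa(x)=\int_Sd\mu(y)\,f(y)\,\kappa(d(x,y))$,
and the inversion and Plancherel formulae read
\begin{equation}\label{inversion}
\begin{aligned}
\kappa(r)&=c_S\int_0^{\infty}d\lambda\,|\bc(\lambda)|^{-2}\,
M(\lambda)\,\varphi_\lambda(r)\,,\\
\|\kappa\|_{L^2}^2&=c_S\int_0^{\infty}d\lambda\,|\bc(\lambda)|^{-2}\,
|M(\lambda)|^2\,.
\end{aligned}
\end{equation}
Conversely, an integrable radial kernel $\kappa$ has multiplier
$\int_Sd\mu\,\kappa\,\varphi_\lambda$, whence
\begin{equation}\label{L2}
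\|f*\kappa\|_{L^2}\le\|f\|_{L^2}\int_Sd\mu\,|\kappa|\,\varphi_0\,.
\end{equation}
Finally, the function
\begin{equation*}
\bc(\lambda)^{-1}=\const\,
\frac{\Gamma(i\lambda+\frac Q2)}{\Gamma(i\lambda)}\,
\frac{\Gamma(i\lambda+\frac m4+\frac12)}{\Gamma(i\lambda+\frac12)}
\end{equation*}
is holomorphic near $\R$ and vanishes at $0$.
By Stirling's formula, it is $\mathrm O(|\lambda|^{\frac{n-1}2})$
at infinity in the sector $|\arg\lambda|\le\frac\pi4$.
Cauchy's inequalities then give
\begin{equation}\label{symbol}
\bigl|\partial_\lambda^{\,j}|\bc(\lambda)|^{-2}\bigr|
\lesssim\lambda^{2-j}(1+\lambda)^{n-3}
\qquad\forall\,\lambda>0\,,\ \forall\,j\in\mathbb N\,.
\end{equation}

\section{Sobolev spaces and a square function}\label{Sobolev}

Fix $\tQ\ge Q$ and set $\tD=(D^2+\tQ^2/4)^{1/2}$;
the choice $\tD=(-\Delta_S)^{1/2}$ is allowed.
As in \cite{APV2}, consider the spaces
\begin{equation*}\textstyle
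H_q^\sigma=\tD^{-\sigma}L^q\quad(1<q<\infty)\,,\qquad
H^{\sigma,\tau}=\tD^{-\sigma}D^{-\tau}L^2\quad(\tau<\frac32)\,,
\end{equation*}
with the transported norms.
Initial data will be taken in
$\E^\sigma=H^{\sigma-\frac12,\frac12}\times H^{\sigma-\frac12,-\frac12}$,
a space which decreases as $\sigma$ increases.
We abbreviate $L^p(\R;L^q(S))$ to $L^pL^q$.

By \eqref{inversion} and \eqref{symbol},
the symmetric submarkovian semigroup $e^{-h\tD^2}$
has $L^1\to L^\infty$ norm $\mathrm O(h^{-n/2})$ for all $h>0$.
According to Varopoulos \cite{Va}, this bound implies the Sobolev embedding
\begin{equation}\label{embedding}\textstyle
L^{q_1}\subset H_{q_2}^{-\delta}\qquad\text{if \ }1<q_1\le q_2<\infty
\text{ \ and \ }\delta=n\bigl(\frac1{q_1}-\frac1{q_2}\bigr)\,,
\end{equation}
which will be needed only in Section \ref{GWP}.

Let $\psi(x)=xe^{-x}$ and $P_\Lambda=\psi(-\Delta_S/\Lambda^2)$.

\begin{lemma}\label{LP}
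Let $2\le p,q<\infty$. Then
\begin{equation*}
\int_0^\infty\frac{d\Lambda}\Lambda\,\|P_\Lambda f\|_{L^{q'}}^2
\lesssim\|f\|_{L^{q'}}^2\,,\qquad
\int_0^\infty\frac{d\Lambda}\Lambda\,\|P_\Lambda F\|_{L^{p'}L^{q'}}^2
\lesssim\|F\|_{L^{p'}L^{q'}}^2\,.
\end{equation*}
\end{lemma}

\begin{proof}
Stein's theorem \cite[Ch.~IV, Theorem 10]{St} states that,
for every symmetric diffusion semigroup $(T_h)$, the square function
$\bigl(\int_0^\infty\frac{dh}h\,|h\,\partial_hT_hf|^2\bigr)^{1/2}$
is bounded on all Lebesgue spaces with exponent in $(1,\infty)$.
It applies to $T_h=e^{h\Delta_S}$,
whose kernel is positive, symmetric and of mass one,
and we have $P_\Lambda=-h\,\partial_hT_h$ for $h=\Lambda^{-2}$.
Since $q'\le2$ and $p'\le2$, it remains to use Minkowski's inequality,
first in space and then in time.
\end{proof}

\section{Kernel estimates}\label{Kernel}

For $\sigma\ge0$ and $0\le\tau<\frac32$, consider the operator
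\begin{equation*}
W_t=W_t^{(\sigma,\tau)}=D^{-\tau}\tD^{\tau-\sigma}e^{itD}\,.
\end{equation*}
Write $1=\chi_0+\chi_\infty$ on $[0,\infty)$,
with smooth nonnegative functions supported in $[0,2]$ and in $[1,\infty)$,
and split $W_t=W_t^0+W_t^\infty$ accordingly.
We decompose the second term further.
Take $\beta\ge0$ in $C_c^\infty(\frac12,1)$, normalized by
$\int_0^\infty\frac{d\Lambda}\Lambda\,(\beta\psi^2)(\Lambda^{-2})=1$, and set
\begin{equation*}\textstyle
M_\Lambda(\lambda)=\Lambda^{\sigma}\,
\beta\bigl(\frac{\lambda^2+Q^2/4}{\Lambda^2}\bigr)\,\chi_\infty(\lambda)\,
\lambda^{-\tau}\bigl(\lambda^2+\frac{\tQ^2}4\bigr)^{\frac{\tau-\sigma}2}\,,
\qquad U_\Lambda(t)=M_\Lambda(D)\,e^{itD}\,.
\end{equation*}
The function $M_\Lambda$ is nonnegative,
it vanishes unless $\Lambda\ge1$ and $\lambda\asymp\Lambda$,
and $|\partial_\lambda^{\,j}M_\Lambda|\lesssim\Lambda^{-j}$.
By the spectral theorem,
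\begin{equation}\label{synthesis}
\langle W_t^\infty f,g\rangle=\int_1^\infty\frac{d\Lambda}\Lambda\,
\Lambda^{-\sigma}\,\langle U_\Lambda(t)P_\Lambda f,P_\Lambda g\rangle
\qquad\forall\,f,g\in L^2\,.
\end{equation}

Denote by $w_t^0$ and $w_{t,\Lambda}$ the kernels of $W_t^0$ and $U_\Lambda(t)$.
By \eqref{phi} and \eqref{inversion}, each of them has the form
\begin{equation}\label{average}
\int_{[-r,r]}d\nu_r(s)\,\widehat b(t-s)\,,\qquad
\widehat b(s)=\int_0^\infty d\lambda\,b(\lambda)\,e^{is\lambda}\,,
\end{equation}
where $b$ is $c_S|\bc|^{-2}$ times the multiplier at time $0$.
Implicit constants below never depend on $t$, $r$ or $\Lambda$.

\subsection{Estimate of $w_t^0$}

\begin{theorem}\label{Low}
For all $t\in\R$ and $r\ge0$,
\begin{equation*}
|w_t^0(r)|\lesssim(1+|t|)^{\tau-3}\,(1+r)^4\,e^{-\frac Q2r}\,.
\end{equation*}
\end{theorem}

\begin{proof}
Here $b$ is supported in $[0,2]$ and, by \eqref{symbol},
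$|b^{(j)}(\lambda)|\lesssim\lambda^{2-\tau-j}$.
In particular $\widehat b$ is bounded.
For $|s|\ge1$, cut $b$ smoothly at $\lambda\asymp1/|s|$
and integrate the upper part by parts four times. This gives
\begin{equation*}
|\widehat b(s)|\lesssim\int_0^{2/|s|}d\lambda\,\lambda^{2-\tau}
+|s|^{-4}\int_{1/|s|}^\infty d\lambda\,\lambda^{-2-\tau}
\lesssim|s|^{\tau-3}\,.
\end{equation*}
If $|s|\le r$, then $1+|t|\le(1+|t-s|)(1+r)$.
Hence \eqref{average} is bounded by a multiple of
$(1+|t|)^{\tau-3}(1+r)^3\varphi_0(r)$.
\end{proof}

\subsection{Estimate of $w_{t,\Lambda}$}

\begin{theorem}\label{High}
Fix $\alpha\ge\frac{n-1}2$. For all $\Lambda\ge1$, $t\ne0$ and $r\ge0$,
\begin{equation*}
|w_{t,\Lambda}(r)|\lesssim\Lambda^{\frac{n+1}2}\,|t|^{-\alpha}\,.
\end{equation*}
\end{theorem}

\begin{proof}
\emph{Case 1}\,: $r\le|t|/2$.
Now $b$ is supported where $\lambda\asymp\Lambda$
and $|b^{(j)}|\lesssim\Lambda^{n-1-j}$.
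Integration by parts yields
$|\widehat b(s)|\lesssim\Lambda^n(\Lambda|s|)^{-\alpha}$.
In \eqref{average} we have $|t-s|\ge|t|/2$
and the mass of $\nu_r$ is bounded. Thus
$|w_{t,\Lambda}(r)|\lesssim\Lambda^{n-\alpha}|t|^{-\alpha}$,
and $n-\alpha\le\frac{n+1}2$.
\smallskip

\noindent
\emph{Case 2}\,: $r\ge|t|/2$.
The function $\kappa=w_{t,\Lambda}$ is smooth, radial,
and tends to $0$ at infinity.
By Plancherel's formula and \eqref{symbol},
\begin{equation*}
\|\kappa\|_{L^2}^2\lesssim\Lambda^n\,,\qquad
\|\nabla\kappa\|_{L^2}^2=\|(-\Delta_S)^{\frac12}\kappa\|_{L^2}^2
\lesssim\Lambda^{n+2}\,.
\end{equation*}
As $V$ is increasing,
\begin{equation*}
V(r)\,|\kappa(r)|^2\le2\int_r^\infty ds\,V(s)\,|\kappa(s)|\,|\kappa'(s)|
\lesssim\|\kappa\|_{L^2}\,\|\nabla\kappa\|_{L^2}\lesssim\Lambda^{n+1}\,.
\end{equation*}
Finally $V(r)\gtrsim|t|^{2\alpha}$ by \eqref{volume}.
\end{proof}

\section{Dispersive estimates}\label{Dispersive}

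Low frequencies are handled by a form of the Kunze--Stein phenomenon.

\begin{lemma}\label{KS}
Let $2<q,\tq<\infty$. Then
$\|W_t^0\|_{L^{\tq'}\to L^q}\lesssim(1+|t|)^{\tau-3}$ for all $t\in\R$.
\end{lemma}

\begin{proof}
For $j\in\mathbb N$, let $\kappa_j$ be the restriction of
$(1+|t|)^{3-\tau}w_t^0$ to the shell $j\le r<j+1$.
By Theorem \ref{Low}, \eqref{volume} and \eqref{L2},
convolution by $\kappa_j$ has norm $\mathrm O((1+j)^5)$ on $L^2$.
The same bound holds from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$,
because $\|\kappa_j\|_{L^2}\lesssim(1+j)^4$.
From $L^1$ to $L^\infty$, the norm is $\mathrm O((1+j)^4e^{-\frac Q2j})$.
The Riesz--Thorin theorem, applied between these four estimates,
bounds the $L^{\tq'}\to L^q$ norm by a multiple of
$(1+j)^5e^{-\theta\frac Q2j}$,
where $\theta=(1-\frac2q)(1-\frac2{\tq})>0$.
Now sum over $j$.
\end{proof}

From now on, we set
\begin{equation*}\textstyle
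\sigma_q=\frac{n+1}2\bigl(\frac12-\frac1q\bigr)\,.
\end{equation*}
Interpolation between Theorem \ref{High} and the bound
$\|U_\Lambda(t)\|_{L^2\to L^2}\lesssim1$ gives,
for $2<q<\infty$ and for every fixed $\alpha\ge(n-1)(\frac12-\frac1q)$,
\begin{equation}\label{block}
\|U_\Lambda(t)\|_{L^{q'}\to L^q}\lesssim\Lambda^{2\sigma_q}\,|t|^{-\alpha}
\qquad\forall\,t\ne0\,.
\end{equation}
We can now prove Theorems 5.2 and 5.3 of \cite{APV2} together.

\begin{theorem}\label{Dispersion}
Let $2<q<\infty$, $0\le\tau<\frac32$ and $\sigma\ge(n+1)(\frac12-\frac1q)$.
Then
\begin{equation*}
\bigl\|D^{-\tau}\tD^{\tau-\sigma}e^{itD}\bigr\|_{L^{q'}\to L^q}\lesssim
\begin{cases}
\;|t|^{-(n-1)(\frac12-\frac1q)}&\text{if \,}0<|t|\le2\,,\\
\;|t|^{\tau-3}&\text{if \,}|t|\ge2\,.
\end{cases}
\end{equation*}
\end{theorem}

\begin{proof}
Lemma \ref{KS} takes care of $W_t^0$.
Since $\sigma\ge2\sigma_q$, we deduce from \eqref{synthesis}, \eqref{block},
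the Cauchy--Schwarz inequality and Lemma \ref{LP} that
\begin{equation*}
|\langle W_t^\infty f,g\rangle|\lesssim|t|^{-\alpha}
\int_1^\infty\frac{d\Lambda}\Lambda\,
\|P_\Lambda f\|_{L^{q'}}\|P_\Lambda g\|_{L^{q'}}
\lesssim|t|^{-\alpha}\,\|f\|_{L^{q'}}\|g\|_{L^{q'}}\,.
\end{equation*}
Take $\alpha=(n-1)(\frac12-\frac1q)$ if $|t|\le2$,
and $\alpha$ large if $|t|\ge2$.
\end{proof}

\section{Strichartz estimates}\label{Strichartz}

Solutions to \eqref{wave} are understood in the sense of Duhamel's formula
\begin{equation*}
u(t)=(\cos tD)f+\frac{\sin tD}D\,g
+\int_0^tds\,\frac{\sin(t-s)D}D\,F(s)\,.
\end{equation*}

\begin{definition}
A couple $(p,q)$ is \emph{admissible} if
\begin{equation*}\textstyle
2\le p<\infty\,,\qquad2<q<\infty\,,\qquad
\frac2p+\frac{n-1}q\ge\frac{n-1}2\,.
\end{equation*}
\end{definition}

\begin{theorem}\label{Main}
Let $(p,q)$ and $(\tp,\tq)$ be admissible,
and let $\sigma\ge\sigma_q$ and $\ts\ge\sigma_{\tq}$.
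Then the solution to \eqref{wave} satisfies
\begin{equation*}
\|u\|_{L^p(\R;L^q)}+\|(u,\partial_tu)\|_{L^\infty(\R;\E^\sigma)}
\lesssim\|(f,g)\|_{\E^\sigma}
+\|F\|_{L^{\tp'}(\R;H_{\tq'}^{\sigma+\ts-1})}\,.
\end{equation*}
Moreover $(u,\partial_tu)\in C(\R;\E^\sigma)$,
and $\R$ may be replaced by any interval containing~$0$.
\end{theorem}

Let us recall the result of Keel and Tao \cite[Theorem 1.2]{KT}.
Let $\alpha>1$ and let $T(t)$ be operators on the $L^2$ space
of any measure space, such that
\begin{equation*}
\|T(t)\|_{L^2\to L^2}\le C\quad\text{and}\quad
\|T(t)T(s)^*\|_{L^1\to L^\infty}\le C\,|t-s|^{-\alpha}\,.
\end{equation*}
Then $F\mapsto\int_{s<t}ds\,T(t)T(s)^*F(s)$
maps $L^{\tp'}L^{\tq'}$ into $L^pL^q$
whenever all four exponents lie in $[2,\infty]$ and satisfy
$\frac1p=\alpha(\frac12-\frac1q)$, $\frac1{\tp}=\alpha(\frac12-\frac1{\tq})$.
Its norm is bounded in terms of $C$, $\alpha$ and the exponents.

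Theorem \ref{Main} will follow from a single inequality.

\begin{prop}\label{Retarded}
Under the assumptions of Theorem \ref{Main},
set $W_t=W_t^{(\sigma+\ts,1)}$. Then
\begin{equation*}
\Bigl\|\int_{s<t}ds\,W_{t-s}F(s)\Bigr\|_{L^pL^q}
\lesssim\|F\|_{L^{\tp'}L^{\tq'}}\,.
\end{equation*}
The same holds with $s>t$ instead of $s<t$,
or $W_{s-t}$ instead of $W_{t-s}$, or both.
\end{prop}

\begin{proof}
The variants follow by complex conjugation and time reversal.
By density, we may assume that $F$ is bounded and compactly supported.
By Lemma \ref{KS}, the $L^{\tq'}\to L^q$ norm of $W_t^0$
is $\mathrm O((1+|t|)^{-2})$.
As $\tp'\le2\le p$, Young's inequality in time settles this part.

For $W_t^\infty$, let $R_\Lambda F(t)=\int_{s<t}ds\,U_\Lambda(t-s)F(s)$.
It is enough to prove that
\begin{equation}\label{goal}
\|R_\Lambda\|_{L^{\tp'}L^{\tq'}\to L^pL^q}
\lesssim\Lambda^{\sigma_q+\sigma_{\tq}}\,.
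\end{equation}
Indeed, by \eqref{synthesis}, \eqref{goal} and Lemma \ref{LP},
the pairing of $\int_{s<t}ds\,W^\infty_{t-s}F(s)$
with a bounded and compactly supported function $G$ is then
\begin{equation*}
\int_1^\infty\frac{d\Lambda}\Lambda\,\Lambda^{-\sigma-\ts}\,
\langle R_\Lambda P_\Lambda F,P_\Lambda G\rangle
=\mathrm O\bigl(\|F\|_{L^{\tp'}L^{\tq'}}\|G\|_{L^{p'}L^{q'}}\bigr)\,.
\end{equation*}

\noindent
\emph{Step 1}\,: \emph{the Euclidean exponents.}
For $2\le q\le q_*=2\frac{n-1}{n-3}$, define $p_q\in[2,\infty]$ by
$\frac1{p_q}=\frac{n-1}2(\frac12-\frac1q)$, and set
$X_q=L^{p_q}L^q$ and $X_q'=L^{p_q'}L^{q'}$.
Thus $(p,q)$ is admissible if and only if $2<q\le q_*$ and $2\le p\le p_q$.
Let $T(t)=M_\Lambda(D)^{1/2}e^{itD}$, so that $T(t)T(s)^*=U_\Lambda(t-s)$.
If $S$ is equipped with the measure $\Lambda^{\frac{n+1}2}\mu$,
Theorem \ref{High} shows that the hypotheses of Keel and Tao hold
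with $\alpha=\frac{n-1}2>1$, uniformly in $\Lambda$.
Returning to $\mu$ multiplies the resulting bound by
$\Lambda^{\frac{n+1}2(\frac1{\tq'}-\frac1q)}$. Hence
\begin{equation}\label{KT}
\|R_\Lambda\|_{X_{\tq}'\to X_q}\lesssim\Lambda^{\sigma_q+\sigma_{\tq}}
\qquad\forall\,q,\tq\in[2,q_*]\,.
\end{equation}

\noindent
\emph{Step 2}\,: \emph{distant times.}
Let $\1_j$ be the indicator function of the time interval $[j,j+1)$.
We claim that, for $q,\tq\in(2,q_*]$ and $j,\ell\in\mathbb Z$,
\begin{equation}\label{distant}
\|\1_jR_\Lambda\1_\ell\|_{X_{\tq}'\to X_q}
\lesssim\Lambda^{\sigma_q+\sigma_{\tq}}\,(1+|j-\ell|)^{-2}\,.
\end{equation}
By \eqref{KT}, we may assume that $|j-\ell|\ge2$.
Suppose that $\tq\le q$.
By \eqref{block} and H\"older's inequality on the two unit intervals,
\begin{equation*}
\|\1_jR_\Lambda\1_\ell\|_{X_q'\to X_q}
\lesssim\Lambda^{2\sigma_q}\,|j-\ell|^{-\alpha}
\end{equation*}
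with $\alpha$ as large as we wish, whereas
$\|\1_jR_\Lambda\1_\ell\|_{X_2'\to X_q}\lesssim\Lambda^{\sigma_q}$
by \eqref{KT}.
The Riesz--Thorin theorem for mixed norms \cite{BP},
with weight $\theta=\sigma_{\tq}/\sigma_q\in(0,1]$ on the first estimate,
gives \eqref{distant} as soon as $\alpha\theta\ge2$.
If $q\le\tq$, interpolate likewise between
$X_{\tq}'\to X_{\tq}$ and $X_{\tq}'\to X_2$.
\smallskip

\noindent
\emph{Step 3}\,: \emph{summation.}
Since $p\le p_q$ and $\tp'\ge p_{\tq}'$,
H\"older's inequality on unit intervals and \eqref{distant} yield
\begin{equation*}
\|\1_jR_\Lambda F\|_{L^pL^q}\lesssim\Lambda^{\sigma_q+\sigma_{\tq}}
\sum\nolimits_{\ell\in\mathbb Z}(1+|j-\ell|)^{-2}\,
\|\1_\ell F\|_{L^{\tp'}L^{\tq'}}\,.
\end{equation*}
Take the $\ell^p$ norm in $j$.
As $\tp'\le p$, Young's inequality on $\mathbb Z$ gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
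Set $B_\sigma=D^{-\frac12}\tD^{\frac12-\sigma}$.
By \eqref{inversion} and \eqref{symbol},
this operator maps $L^1\cap L^2$ into $L^2$.
Moreover $B_\sigma B_{\ts}\,e^{itD}=W_t^{(\sigma+\ts,1)}$.
Expanding the square of the $L^2$ norm and applying
Proposition \ref{Retarded} with $(\tp,\tq,\ts)=(p,q,\sigma)$,
we obtain the first of the two dual estimates
\begin{equation}\label{TT}
\Bigl\|\int_\R ds\,e^{\mp isD}B_\sigma G(s)\Bigr\|_{L^2}
\lesssim\|G\|_{L^{p'}L^{q'}}\,,\qquad
\|B_\sigma e^{\pm itD}h\|_{L^pL^q}\lesssim\|h\|_{L^2}\,.
\end{equation}
Of course they hold for $(\tp,\tq,\ts)$ too.
Let $G=\tD^{\sigma+\ts-1}F$ and
$h_\pm=\frac12B_\sigma^{-1}(f\mp iD^{-1}g)$,
so that $\|h_\pm\|_{L^2}\lesssim\|(f,g)\|_{\E^\sigma}$.
Duhamel's formula amounts to
$u=B_\sigma(v_++v_-)$ and $\partial_tu=iDB_\sigma(v_+-v_-)$, where
\begin{equation*}
v_\pm(t)=e^{\pm itD}\Bigl\{h_\pm\mp\frac i2
\int_0^tds\,e^{\mp isD}B_{\ts}\,G(s)\Bigr\}\,.
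\end{equation*}
By the first estimate in \eqref{TT} and since $\tp'<\infty$,
the functions $v_\pm$ are continuous with values in $L^2$, and
$\|v_\pm(t)\|_{L^2}\lesssim\|h_\pm\|_{L^2}+\|G\|_{L^{\tp'}L^{\tq'}}$.
This proves the assertions about $(u,\partial_tu)$.
The $L^pL^q$ norm of $u$ is controlled by the second estimate in \eqref{TT}
and by Proposition \ref{Retarded},
applied to $\1_{s>0}\,G$ for $t>0$ and to $\1_{s<0}\,G$ for $t<0$.
For a time interval containing $0$, extend $F$ by zero.
\end{proof}

\section{GWP results for the NLW equation on $S$}\label{GWP}

We turn to the Cauchy problem
\begin{equation}\label{NLW}
\partial_t^2u+D^2u=F(u)\,,\qquad(u,\partial_tu)|_{t=0}=(f,g)\,,
\end{equation}
where, for some $\gamma>1$,
\begin{equation}\label{power}
|F(u)|\lesssim|u|^\gamma\,,\qquad
|F(u)-F(v)|\lesssim(|u|^{\gamma-1}+|v|^{\gamma-1})\,|u-v|\,.
\end{equation}
The critical powers and curves of \cite{APV2} are
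\begin{gather*}\textstyle
\gamma_1=\frac{n+3}n\,,\qquad
\gamma_2=\frac{(n+1)^2}{(n-1)^2+4}\,,\qquad
\gamma_{\mathrm{conf}}=\frac{n+3}{n-1}\,,\qquad
\gamma_4=\frac{n^2+2n-5}{n^2-2n-1}\,,\\
\textstyle
C_1(\gamma)=\frac{n+1}4\bigl(1-\frac{n+5}{2n\gamma-n-1}\bigr)\,,\quad
C_2(\gamma)=\frac{n+1}4-\frac1{\gamma-1}\,,\quad
C_3(\gamma)=\frac n2-\frac2{\gamma-1}\,,
\end{gather*}
together with the larger root $\gamma_3$ of
$n(n-1)\gamma^2-(n^2+5n-2)\gamma+2(n+1)$.
Notice that $\gamma_1<\gamma_2<\gamma_{\mathrm{conf}}$.
Set $\sigma_*=\sigma_{q_*}=\frac{n+1}{2(n-1)}\in(\frac12,1)$.

\begin{definition}
The regularity $\sigma$ is \emph{compatible} with $\gamma$
if there exist $\xi,\eta\in(0,\sigma_*]$ such that
\begin{equation}\label{conditions}
\xi\le\sigma\,,\qquad\gamma\xi+\eta\le2\sigma_*\,,\qquad
0\le\delta\le1-\sigma-\eta\,,
\end{equation}
where $\delta=\frac{n(\gamma-1)}2-\frac{2n}{n+1}(\gamma\xi+\eta)$.
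\end{definition}

\begin{theorem}\label{WP}
Assume that $F$ satisfies \eqref{power}.
\begin{itemize}
\item[(i)]
If $\sigma$ is compatible with $\gamma$,
then there is an admissible couple $(p,q)$ such that,
for all sufficiently small $(f,g)\in\E^\sigma$,
\eqref{NLW} has a unique solution $u\in L^p(\R;L^q)$.
Moreover $(u,\partial_tu)\in(C\cap L^\infty)(\R;\E^\sigma)$,
and the solution is a Lipschitz function of $(f,g)$ in these norms.
\item[(ii)]
The regularity $\sigma$ is compatible with $\gamma$ in the following cases\,:
\begin{itemize}
\item[(A)] $1<\gamma\le\gamma_1$ and $\sigma>0$ is small enough\,;
\item[(B)] $\gamma_1<\gamma\le\gamma_2$ and $\sigma=C_1(\gamma)$\,;
\item[(C)] $\gamma_2\le\gamma\le\gamma_{\mathrm{conf}}$
and $\sigma=C_2(\gamma)$\,;
\item[(D)] $\gamma_{\mathrm{conf}}\le\gamma<\gamma_3$, $\gamma\le\gamma_4$
and $\sigma=C_3(\gamma)$.
\end{itemize}
\end{itemize}
In particular, for these powers, small data of any higher regularity
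give rise to a unique global solution in the class described in {\rm(i)}.
\end{theorem}

\begin{proof}
(i) Define $q,\tq$ by $\sigma_q=\xi$ and $\sigma_{\tq}=\eta$.
Then $\delta=n(\frac\gamma q-\frac1{\tq'})$,
and admissibility means that
$\frac1p\in[\frac\xi{2\sigma_*},\frac12]$ and
$\frac1{\tp}\in[\frac\eta{2\sigma_*},\frac12]$.
Under these constraints, $\frac\gamma p+\frac1{\tp}$ ranges over
$[\frac{\gamma\xi+\eta}{2\sigma_*},\frac{\gamma+1}2]$, which contains $1$.
So we may arrange that $p=\gamma\tp'$.
Set $\ts=1-\sigma-\delta\ge\sigma_{\tq}$. Since
\begin{equation*}\textstyle
\frac\gamma q=\frac1{\tq'}+\frac\delta n
\le\frac12+\frac{2\eta}{n+1}+\frac{1-\eta}n\le\frac12+\frac3{2n}<1\,,
\end{equation*}
\eqref{embedding} gives $L^{q/\gamma}\subset H_{\tq'}^{\sigma+\ts-1}$.
By \eqref{power} and H\"older's inequality,
\begin{equation}\label{contraction}
\|F(v)-F(\tilde v)\|_{L^{\tp'}(\R;H_{\tq'}^{\sigma+\ts-1})}
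\lesssim\bigl(\|v\|_{L^pL^q}^{\gamma-1}
+\|\tilde v\|_{L^pL^q}^{\gamma-1}\bigr)\,\|v-\tilde v\|_{L^pL^q}\,.
\end{equation}
Let $\Phi(v)$ be the solution to \eqref{wave} with right hand side $F(v)$.
By Theorem \ref{Main}, \eqref{contraction} and $F(0)=0$,
the map $\Phi$ is a contraction of a small ball in $L^pL^q$ into itself,
provided that $(f,g)$ is small enough.
The same two estimates show that its fixed point
has the stated regularity and dependence on the data.
If two solutions in $L^pL^q$ agree between times $0$ and $T$,
they agree on a slightly larger interval,
by these estimates again and because their norms
on short time intervals are small.
This proves uniqueness.
\smallskip

(ii) We always take $\xi=\sigma$.
If $\gamma\le\gamma_{\mathrm{conf}}$,
the second condition in \eqref{conditions} follows from $\delta\ge0$,
so that only the third one has to be checked in the first three cases.

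\noindent{\bf Case (A).}
Let $0<\sigma<\min\{1-\sigma_*,\frac{(n+1)(\gamma-1)}{4\gamma}\}$ and
$\eta=\min\{\sigma_*,\frac{(n+1)(\gamma-1)}4-\gamma\sigma\}$.
Then $\delta\ge0$.
Either $\delta=0\le1-\sigma-\eta$, or $\eta=\sigma_*$ and
$\delta\le\frac32-\sigma-\frac n{n-1}=1-\sigma-\sigma_*$.

\noindent{\bf Case (B).}
Take $\eta=\sigma_*$.
The equation $\delta=1-\sigma-\eta$ is equivalent to $\sigma=C_1(\gamma)$.
As $C_1$ increases from $0$ to $1-\sigma_*$ on $[\gamma_1,\gamma_2]$,
we have $0<\sigma<\sigma_*$ and $\delta\ge0$.

\noindent{\bf Case (C).}
Take $\eta=1-\sigma$.
The equation $\delta=0$ is equivalent to $\sigma=C_2(\gamma)$.
As $C_2$ increases from $1-\sigma_*$ to $\frac12$
on $[\gamma_2,\gamma_{\mathrm{conf}}]$,
both $\xi$ and $\eta$ lie in $(0,\sigma_*]$.

\noindent{\bf Case (D).}
Take $\eta=2\sigma_*-\gamma\sigma$. Then
$\delta=\frac{n(\gamma-1)}2-\frac{2n}{n-1}\ge0$,
and $\delta=1-\sigma-\eta$ is equivalent to $\sigma=C_3(\gamma)$.
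We have $\sigma\ge\frac12$, hence $\gamma\sigma>\sigma_*$ and $\eta<\sigma_*$.
The remaining requirements $\eta>0$ and $\sigma\le\sigma_*$
are exactly $\gamma<\gamma_3$ and $\gamma\le\gamma_4$.
\end{proof}

\begin{remark}
In \cite[Theorem 7.2]{APV2} the hypotheses read
$\sigma>0$ and $\sigma\ge C_j(\gamma)$, with no upper bound.
The fixed point argument given there requires \eqref{conditions},
so Theorem \ref{WP} contains all that it yields.
For large $\sigma$, the solution need not remain in $\E^\sigma$,
as we now show by adapting an idea of
Cazenave, Dickstein and Weissler \cite{CDW}.

Let $F(u)=|u|^{\gamma-1}u$ with $1<\gamma<3$,
a range which contains the cases (A)--(D).
Let $g=0$ and let $f\in C_c^\infty(S)$ be small, real valued,
and odd under the isometry $(X,Z,a)\mapsto(-X,Z,a)$.
Assume that, along some curve $y\mapsto(yX_0,0,1)$,
the derivative of $f$ at $y=0$ is positive.
By uniqueness, $u$ is real valued and odd.
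Suppose that $(u,\partial_tu)\in C(\R;\E^\sigma)$ with $\sigma>\frac n2+6$.
Then $u\in C^1(\R;H_2^{\sigma-1})\subset C^1(\R;C^5(S))$, so
\begin{equation*}
\int_0^tds\,F(u(s))=\partial_tu(t)+\int_0^tds\,D^2u(s)
\end{equation*}
is of class $C^3$ on $S$.
Along the curve, $u(s,y)=y\,v(s,y)$,
where $v$ is positive near $(0,0)$ and continuous in $s$ with values in $C^4$.
For small $t>0$ and small $y$, the left hand side is therefore
$|y|^{\gamma-1}y$ times the positive $C^4$ function
$\int_0^tds\,v(s,y)^\gamma$.
This is a contradiction, as $|y|^{\gamma-1}y$ is not $C^3$ near $0$.
\end{remark}

\end{document}
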